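\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\vt}{\vartheta}
\newcommand{\bx}{\mathbf x}
\newcommand{\bb}{\mathbf b}
\newcommand{\bw}{\mathbf w}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\mle}{\widehat\vartheta_n^{\,\mathtt{mle}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title[Inference for interacting particles without mixing]{The LAMN property for McKean-Vlasov models over arbitrarily long horizons}
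\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A system of $N$ diffusions in mean-field interaction on the torus is observed up to time $T$, and a drift parameter is to be estimated. In the presence of several phases, propagation of chaos is not uniform in time and the mixing time can be exponential in $N$. We show that likelihood inference remains valid nonetheless. For every smooth gradient model and almost every parameter, local asymptotic mixed normality (LAMN) holds at rate $\sqrt{NT}$ as $T\to\infty$, uniformly in $N$ and in the initial condition. No convexity, uniqueness or stability of equilibria is assumed. The data may be continuous or discrete at any frequency, with or without particle labels. Under an identifiability condition, the studentised maximum likelihood estimator is asymptotically normal and locally minimax with the exact constant. For continuous data the results extend to non-gradient models with periodic or hyperbolic chaotic limit dynamics. An example shows that the exceptional null set cannot be removed.
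\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Mean-field models are used because they produce collective effects: synchronisation, clustering, coexistence of phases, spontaneous oscillations. See Dawson \cite{Daw}, Scheutzow \cite{Sch} and Carrillo {\it et al.} \cite{CGPS}. Such effects unfold over long times, and this is where the statistical theory is least developed.

Over a fixed horizon, the theory started with Kasonga \cite{Kas}. Della Maestra and Hoffmann \cite{DMH} proved local asymptotic normality (LAN) as $N\to\infty$ and deduced the minimax optimality of maximum likelihood. Their results have been carried over to high-frequency data by Heidari and Podolskij \cite{HP}, following Amorino {\it et al.} \cite{AHPP}, and to several species by Nash {\it et al.} \cite{NPK}. Long horizons are considered by Chen \cite{Chen} for linear interactions, by Sharrock {\it et al.} \cite{SKPP,SKP} for online estimators, and by Genon-Catalot and Lar\'edo \cite{GL} and Pavliotis and Zanoni \cite{PZ} for one observed path. To our knowledge, the distributional results available for $T\to\infty$ either keep $N$ fixed or work around a unique equilibrium of the limit equation.

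There is a reason for this restriction. Beyond a phase transition, the McKean-Vlasov equation may cease to describe the particles after a time of order $\log N$, while the ergodic theorem may require a time exponential in $N$; see \cite{DG,DGPS}. In between, the observed information is random, and it is driven by the same noise as the score. Neither a law of large numbers nor the martingale central limit theorem is then available. We ask whether the conclusions of \cite{DMH} survive for all $N$ and all long horizons. The answer is positive at almost every parameter, and can be negative at the others.

\subsection{Setting}

Let $\Theta\subset\R^p$ be compact and convex with non-empty interior, and let $\T^d=(\R/2\pi\mathbb Z)^d$. The process $X=(X^1,\dots,X^N)$ on $(\T^d)^N$ solves
\begin{equation}\label{eq:sys}
dX^i_t=b(\vt;X^i_t,\mu^{(N)}_t)\,dt+dB^i_t,\qquad \mu_t^{(N)}=N^{-1}\sum_{i=1}^N\delta_{X^i_t},
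\end{equation}
with independent Brownian motions $B^i$. The law of $X_0$ is arbitrary, and inference is conditional on the initial observation. We speak of a {\it gradient model} if
\begin{equation}\label{eq:grad}
b(\vt;x,\mu)=-\nabla V_\vt(x)-\int\nabla_xW_\vt(x,y)\,\mu(dy),\qquad W_\vt(x,y)=W_\vt(y,x),
\end{equation}
with $V$ and $W$ smooth in all variables.

We fix $\tau>0$ and observe the system up to time $T=n\tau$. The data may be the {\it continuous record} $(X_t)_{t\le T}$, the configurations on a time grid, or only the empirical measures on a time grid. Limits are taken as $n\to\infty$. {\it The number $N$ of particles, the initial law and the observation scheme may depend on $n$ in any way.} Our statements are therefore uniform in these three objects.

\subsection{Results and organisation of the paper}

Section \ref{sec:model} builds the experiment, its normalised score $\Delta_n$ and its normalised observed information $J_n$. It then introduces the one dynamical notion that we need. A parameter is {\it non-critical} if an infinitesimal change of $\vt$ moves the recurrent orbits of the McKean-Vlasov equation by $o(L)$ over a long time $L$, once their starting point is adjusted (Definition \ref{def:nc}). In a gradient model almost every parameter is non-critical, however many equilibria there are and however degenerate they may be (Proposition \ref{prop:generic}).

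Section \ref{sec:main} contains the two main theorems. By Theorem \ref{thm:lamn}, at a non-critical parameter the log-likelihood is locally quadratic and all limit laws of $(\Delta_n,J_n)$ have the form
$$(J^{1/2}\xi,J),\qquad \xi\sim\mathcal N(0,\mathrm{Id})\ \text{independent of }J.$$
Theorem \ref{thm:mle} draws the consequences for the maximum likelihood estimator $\mle$. In an identifiable gradient model it gives, for almost every $\vt$,
\begin{equation}\label{eq:headline}
\lim_{T\to\infty}\ \sup_{N\ge N_0}\ \sup_{\mathcal L(X_0)}\ \sup_{z\in\R^p}\Big|\PP_\vt\big(\sqrt{NT}\,J_n^{1/2}(\mle-\vt)\le z\big)-\PP(\xi\le z)\Big|=0,
\end{equation}
together with Wilks' theorem and exact local minimax optimality. Thus the horizon needed for valid confidence regions does not grow with $N$, even when the mixing time grows exponentially.

Examples are given in Section \ref{sec:ex}. One of them is a Kuramoto model in which LAMN fails at a critical parameter for $T=N$.

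The proofs occupy Sections \ref{sec:proofs} and \ref{sec:rem}, and Section \ref{sec:app} is an appendix. We never describe the long-time behaviour of the particles. We show instead that the law of a time average does not react to a change of order $(NT)^{-1/2}$ in $\vt$ (Proposition \ref{prop:key}). To do so we lift solutions of the linearised McKean-Vlasov equation to vector fields on $(\T^d)^N$. Propagation of chaos is needed only on windows of bounded length, and the errors add up because they are weighted by the bracket of a single bounded martingale.

We treat smooth drifts on the torus with unit noise, and we obtain no rate in \eqref{eq:headline}. Noisy observations and the computation of the exact likelihood for discrete data are outside our scope.

\section{Construction and properties of the statistical model}\label{sec:model}

\subsection{Notation}

The set $\cP$ of probability measures on $\T^d$ is compact for the Wasserstein distance $\cW_1$. Measures are identified with their densities when these exist, and $\langle\varphi,\mu\rangle=\int\varphi\,d\mu$. The space of functions in $L^2(\T^d)$ with zero integral is $\mathbb H$, with norm $\|\cdot\|$. A configuration is $\bx=(x_1,\dots,x_N)$, its empirical measure is $\mu_\bx$, and $\nabla_i$ is the gradient in $x_i$. Euclidean norms $|\cdot|$ are never normalised by $N$. We write $\partial_j=\partial/\partial\vt_j$, and $D$ for Jacobians. Constants $C,c>0$ may change from one occurrence to the next. They are independent of $n$, $N$, the parameter, the initial law and the scheme.

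\subsection{Model assumptions}

The next two assumptions are in force everywhere.

\begin{assumption}\label{ass:b}
We have $b(\vt;x,\mu)=F\big(\vt;x,\int g(\vt;x,y)\mu(dy)\big)$, where $F:\R^p\times\T^d\times\R^{k_0}\to\R^d$ and $g:\R^p\times\T^d\times\T^d\to\R^{k_0}$ are $C^\infty$.
\end{assumption}

Put $\bb_\vt(\bx)=(b(\vt;x_i,\mu_\bx))_{i\le N}$, so that $X$ has generator $\cA=\frac12\Delta+\bb_\vt\cdot\nabla$. The components of $\bb_\vt$ and of its derivatives in $\vt$ satisfy
\begin{equation}\label{eq:Db}
|\bb^i|\le C,\qquad |D_{x_k}\bb^i|\le C(\mathbf 1_{i=k}+N^{-1}),\qquad \sum_{k,l}|D_{x_k}D_{x_l}\bb^i|\le C.
\end{equation}
In particular $\bb_\vt$ is $C$-Lipschitz. We write $\PP_\vt$ for the law of $X$, $\PP_{\vt,\bx}$ when $X_0=\bx$, and $(\mathcal F_t)$ for the natural filtration.

\begin{assumption}\label{ass:obs}
The data are $Y_0,\dots,Y_n$. For $k\ge1$, $Y_k=\mathcal O\big((X_{(k-1)\tau+s})_{0\le s\le\tau}\big)$, where $\mathcal O$ is a measurable map into a Polish space. One of the following holds.
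\begin{itemize}
\item[(i)] (Labelled data.) $Y_0=X_0$, and $Y_k$ determines $X_{k\tau}$.
\item[(ii)] (Unlabelled data.) $Y_0=\mu_0^{(N)}$, $Y_k$ determines $\mu^{(N)}_{k\tau}$, and $\mathcal O$ is invariant under permutations of the particles.
\end{itemize}
\end{assumption}

\subsubsection*{Likelihood and information}

Let $Q_\vt(\bx,\cdot)$ be the law of $Y_1$ under $\PP_{\vt,\bx}$. The law of $Y_k$ given $\mathcal F_{(k-1)\tau}$ is $Q_\vt(X_{(k-1)\tau},\cdot)$, and by Assumption \ref{ass:obs} it depends only on $Y_{k-1}$.

The likelihood $\mathcal L_n(\vt)$ is the conditional expectation, given the data and under the driftless law, of the Girsanov density of $\PP_\vt$. By Sobolev's embedding this density is an integrable random element of $C^1(\Theta)$. We may thus take $\mathcal L_n$ positive and $C^1$.

For $\vt_u=\vt+(NT)^{-1/2}u\in\Theta$, let $\Lambda_k$ be the Girsanov density of $\PP_{\vt_u}$ with respect to $\PP_\vt$ over $[(k-1)\tau,k\tau]$. With $\mathcal G_k=\mathcal F_{(k-1)\tau}\vee\sigma(Y_k)$,
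\begin{equation}\label{eq:Z}
\mathcal Z_n(u)=\frac{\mathcal L_n(\vt_u)}{\mathcal L_n(\vt)}=\prod_{k=1}^n\frac{dQ_{\vt_u}(X_{(k-1)\tau},\cdot)}{dQ_\vt(X_{(k-1)\tau},\cdot)}(Y_k)=\prod_{k=1}^n\E_\vt[\Lambda_k\,|\,\mathcal G_k].
\end{equation}
Define $\zeta_k\in\R^p$ and the one-step information by
$$\zeta_{k,j}=(N\tau)^{-1/2}\,\E_\vt\Big[\int_{(k-1)\tau}^{k\tau}\partial_j\bb_\vt(X_t)\cdot dB_t\,\Big|\,\mathcal G_k\Big],\qquad \I_n(\bx)=\E_{\vt,\bx}[\zeta_1\zeta_1^\top].$$
The normalised score and observed information are the following functions of the data:
$$\Delta_n=n^{-1/2}\sum_{k=1}^n\zeta_k,\qquad J_n=n^{-1}\sum_{k=0}^{n-1}\I_n(X_{k\tau}).$$
By \eqref{eq:Db}, the $\zeta_k$ are martingale differences with bounded moments of every order, and $|\I_n|\le C$. For the continuous record, orthogonality of martingale differences gives
\begin{equation}\label{eq:Jcont}
J_n=\frac1T\int_0^T\I(\mu^{(N)}_t)\,dt+O_{L^2}(n^{-1/2}),\qquad \I(\mu)_{jk}=\int(\partial_jb\cdot\partial_kb)(\vt;x,\mu)\,\mu(dx).
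\end{equation}

\subsection{The companion McKean-Vlasov flow}

Let $S_t=S^\vt_t$ be the semiflow on $\cP$ of the equation
$$\partial_t\mu=\cV_\vt(\mu):=\tfrac12\Delta\mu-\dv\big(b(\vt;\cdot,\mu)\mu\big).$$
The following classical facts are recalled in Appendix \ref{app:flow}.

\begin{lem}\label{lem:flow}
\begin{itemize}
\item[(i)] The map $(\vt,t,\mu)\mapsto S^\vt_t\mu$ is continuous into $\cP$. For $t>0$ it is continuous into the positive functions of $C^\infty(\T^d)$. Hence $\cK=\{S_1^\vt\mu:\vt\in\Theta,\ \mu\in\cP\}$ is compact in $C^\infty(\T^d)$, its elements are uniformly bounded below, and it contains $S_t^\vt\mu$ for $t\ge1$.
\item[(ii)] Let $p_t(x,\cdot)$ be the density of the diffusion with drift $b(\vt;\cdot,S_t\mu)$ started at $x$. Then $|\nabla\log p_t(x,\cdot)-\nabla\log S_t\mu|\le Ce^{-ct}$ for $t\geq1$.
\item[(iii)] For each $L$, $\sup_{\vt,\bx}\sup_{t\le L}\E_{\vt,\bx}[\cW_1(\mu^{(N)}_t,S^\vt_t\mu_\bx)^2]\to0$ as $N\to\infty$.
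\end{itemize}
\end{lem}

The map $(\vt,\mu)\mapsto\dv(b\mu)$ is smooth from $\R^p\times L^2$ to $H^{-1}$. By the smooth dependence theorem for semilinear parabolic equations \cite[Section 3.4]{Hen}, $(\vt,t,\mu)\mapsto S_t^\vt\mu\in L^2$ is $C^\infty$ near every point with $t>0$ and $\mu\in\cP\cap L^2$. Its derivative in $\mu$ is denoted by $U_t(\mu)$. It is a compact operator on $\mathbb H$, by parabolic smoothing.

For $\eta\in\mathbb H$, the function $\eta_t=\partial_jS_t\mu+U_t(\mu)\eta$ solves
\begin{equation}\label{eq:lin}
\partial_t\eta_t=D\cV_\vt(S_t\mu)\eta_t+\partial_j\cV_\vt(S_t\mu),\qquad\eta_0=\eta,
\end{equation}
and $t\mapsto\cV_\vt(S_t\mu)$ solves the same equation without the source term.

\subsubsection*{Non-critical parameters}

Invariant and ergodic measures below are probability measures $m$ on $\cP$, relative to the semiflow $S^\vt$. They are carried by $\cK$. For $\mu\in\cK$, $\eta\in\mathbb H$ and $\kappa\in\R$, put
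$$\mathsf D_{L,j}(\vt,\mu;\eta,\kappa)=\|\eta\|+\big\|\partial_jS^\vt_L\mu+U_L(\mu)\eta-\kappa\,\cV_\vt(S^\vt_L\mu)\big\|.$$

\begin{defi}\label{def:nc}
The parameter $\vt$ is non-critical if, for every $j$ and every ergodic $m$,
$$L^{-1}\inf_{\eta}\mathsf D_{L,j}(\vt,\mu;\eta,0)\to0\quad\text{in $m(d\mu)$-probability}$$
as $L\to\infty$ through the integers. It is non-critical up to a time change if this holds with $\inf_{\eta,\kappa}\mathsf D_{L,j}(\vt,\mu;\eta,\kappa)$ instead.
\end{defi}

By the ergodic decomposition, the convergence then holds for every invariant $m$. Adjusting the starting point and the clock is the idea of linearised shadowing, familiar from the sensitivity analysis of chaotic systems \cite{WHB,Ni}.

Let $(\mu_t)_{t\in\R}$ be the stationary complete orbit with marginal $m$, and put $U_{k,l}=U_{l-k}(\mu_k)$ for integers $k\le l$. We call $m$ {\it hyperbolic} if there are $\lambda>0$, random projections $\mathsf P^s_k,\mathsf P^u_k$ on $\mathbb H$ and identically distributed finite variables $K_k$ with the following properties. The range of $\mathrm{Id}-\mathsf P^s_k-\mathsf P^u_k$ lies in $\R\cV_\vt(\mu_k)$, the map $U_{k,l}$ is a bijection from the range of $\mathsf P^u_k$ to that of $\mathsf P^u_l$, and
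$$\|U_{k,l}\mathsf P^s_k\|\le K_le^{-\lambda(l-k)},\qquad\|U_{k,l}^{-1}\mathsf P^u_l\|\le K_ke^{-\lambda(l-k)}.$$
These are the estimates that the multiplicative ergodic theorem \cite{Rue,LL} provides when no Lyapunov exponent vanishes, apart from that of the flow direction.

\begin{prop}\label{prop:generic}
There is a Lebesgue-null set $\Theta_{\mathrm c}\subset\Theta$, depending only on $b$, such that the following holds for $\vt\notin\Theta_{\mathrm c}$.
\begin{itemize}
\item[(i)] If every ergodic measure is carried by equilibria, then $\vt$ is non-critical. This is always the case in a gradient model.
\item[(ii)] If every ergodic measure is hyperbolic or carried by periodic points (equilibria included), then $\vt$ is non-critical up to a time change.
\end{itemize}
\end{prop}

The proof, in Section \ref{sec:generic}, rests on Sard's theorem.

\subsection{Identifiability and non-degeneracy of the information}

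This subsection is not needed for the LAMN property. Some states carry no information: a translation invariant interaction exerts no force on the uniform law. We therefore require identifiability only on a set of states.

\begin{assumption}\label{ass:id}
The set $\cM\subset\cP$ is closed, and one of the following holds.
\begin{itemize}
\item[(a)] There is a fixed set $\mathcal T\subset(0,\tau]$ such that $Y_1$ determines $(\mu_t^{(N)})_{t\in\mathcal T}$, and for every $\mu\in\cM$ the map $\vt\mapsto(S_t^\vt\mu)_{t\in\mathcal T}$ is injective on $\Theta$ with injective differential.
\item[(b)] The record is continuous, and for every $\mu\in\cM$ and $\vt\in\Theta$ the map $\vt'\mapsto(b(\vt';\cdot,S_t^\vt\mu))_{0<t\le\tau}$ is injective on $\Theta$ with injective differential.
\end{itemize}
\end{assumption}

\begin{prop}\label{prop:hell}
Under Assumption \ref{ass:id} there are $c_0>0$ and $N_0$ such that, for $N\ge N_0$, $\mu_\bx\in\cM$ and $\vt,\vt'\in\Theta$,
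\begin{equation}\label{eq:hell}
\int\sqrt{dQ_\vt(\bx,\cdot)\,dQ_{\vt'}(\bx,\cdot)}\le\exp(-c_0N\tau|\vt-\vt'|^2),\qquad \I_n(\bx)\ge8c_0\,\mathrm{Id}.
\end{equation}
In a gradient model, the injectivity condition in (b) implies the one in (a) whenever $\mathcal T$ is a grid whose mesh is below a positive constant, independent of $N$ and $T$.
\end{prop}

The proof is in Section \ref{sec:hell}. We write
$$\Pi_n=n^{-1}\#\{0\le k<n:\ \mu^{(N)}_{k\tau}\in\cM\}$$
for the fraction of informative steps.

\section{Main results}\label{sec:main}

\subsection{The LAMN property}

\begin{thm}\label{thm:lamn}
Let $\vt$ be an interior point of $\Theta$. Assume one of the following:
\begin{itemize}
\item[(A)] $\vt$ is non-critical;
\item[(B)] $\vt$ is non-critical up to a time change, and the record is continuous;
\item[(C)] the model is gradient, the record is continuous, and $T/N^2\to\infty$.
\end{itemize}
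Then, for every bounded sequence $(u_n)$,
\begin{equation}\label{eq:laq}
\log\mathcal Z_n(u_n)=u_n^\top\Delta_n-\tfrac12u_n^\top J_nu_n+o_{\PP_\vt}(1).
\end{equation}
The sequence $(\Delta_n,J_n)$ is tight under $\PP_\vt$. Each of its limit laws is that of a pair $(J^{1/2}\xi,J)$, where $\xi$ is standard Gaussian in $\R^p$ and independent of $J$.

In particular, in a gradient model these conclusions hold at almost every $\vt$, simultaneously for all sequences of particle numbers, initial laws and schemes.
\end{thm}

Let us comment on this statement. {\bf 1)} The matrix $J_n$ need not converge in law, since $N$ and the initial law are arbitrary. The theorem is the LAMN property of Jeganathan \cite{Jeg}, with possibly singular information, along every subsequence on which it does. The limit $J$ is in general random, because it records which phases were visited and for how long. {\bf 2)} A classical argument of Le Cam, see \cite{LY}, shows that locally quadratic families are mixed normal at almost every parameter, provided that the local experiments converge at all parameters along one common sequence. No such convergence is known here, and the null set in that argument depends on the sequence. The set $\Theta_{\mathrm c}$ depends on the limit equation alone, which is what makes \eqref{eq:headline} possible. {\bf 3)} Case (C) covers every interior parameter. For a continuously observed gradient model, LAMN can thus fail only at critical parameters and only for horizons $T=O(N^2)$.

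\subsection{Maximum likelihood estimation and properties}

Let $\mle$ be a measurable maximiser of $\mathcal L_n$ on $\Theta$. As in \cite{DMH}, a {\it polynomial loss} is an even function $w:\R^p\to[0,\infty)$ of polynomial growth with convex sublevel sets. The local risk of an estimator $\widehat\vt_n$ is
$$\mathcal R_{n,R}(\widehat\vt_n)=\sup_{|u|\le R}\E_{\vt_u}\big[w\big(\sqrt{NT}\,J_n^{1/2}(\widehat\vt_n-\vt_u)\big)\big].$$

\begin{thm}\label{thm:mle}
In the setting of Theorem \ref{thm:lamn}, suppose that Assumption \ref{ass:id} holds and $N\ge N_0$.
\begin{itemize}
\item[(i)] If $1/\Pi_n$ is bounded in $\PP_\vt$-probability, then in $\PP_\vt$-distribution
$$\sqrt{NT}\,J_n^{1/2}(\mle-\vt)\to\mathcal N(0,\mathrm{Id}),\qquad 2\log\frac{\mathcal L_n(\mle)}{\mathcal L_n(\vt)}\to\chi^2_p.$$
\item[(ii)] If $\cM=\cP$ and $w$ is a polynomial loss, then $\mathcal R_{n,R}(\mle)\to\E[w(\xi)]$ for every $R$, whereas every sequence of estimators satisfies
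$$\lim_{R\to\infty}\liminf_{n\to\infty}\mathcal R_{n,R}(\widehat\vt_n)\ge\E[w(\xi)].$$
\end{itemize}
\end{thm}

Two comments. {\bf 1)} If $\cM=\cP$ then $\Pi_n=1$, and (i) gives \eqref{eq:headline}. {\bf 2)} By the second limit in (i), likelihood ratio confidence regions have the right level without any knowledge of the phase diagram.

\section{Examples}\label{sec:ex}

\subsection{An unknown confinement with an arbitrary interaction}\label{sec:conf}

In \eqref{eq:grad}, let $V_\vt=\sum_j\vt_jV_j$ with $1,V_1,\dots,V_p$ linearly independent, and let $W$ be any known smooth symmetric function. The fields $\partial_jb=-\nabla V_j$ are linearly independent, so the injectivity condition in Assumption \ref{ass:id}(b) holds with $\cM=\cP$. Theorems \ref{thm:lamn} and \ref{thm:mle} then apply in full at almost every $\vt$, whatever the strength of $W$. By Proposition \ref{prop:hell}, this is also true for labelled or unlabelled frames taken at a fixed, small enough time step.

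\subsection{Kuramoto-like models}

Let $d=1$, let $\omega\in\R$ be known, and let
$$b(\vt;x,\mu)=\omega-\sum_{j=1}^p\vt_j\int\sin\big(j(x-y)\big)\mu(dy).$$
For $\omega=0$ this is a gradient model, with continuous and discontinuous phase transitions \cite{CGPS}. For $\omega\ne0$ the flow is the gradient flow composed with a rotation. The free energy argument of Section \ref{sec:generic} then shows that invariant measures are carried by rotating waves, which are periodic points. So (A) holds almost everywhere in the first case, and (B) in the second for the continuous record.

The function $\partial_jb$ is a pure $j$-th harmonic of amplitude $|\widehat\mu(j)|$. Hence Assumption \ref{ass:id}(b) holds with $\cM=\{\min_{j\le p}|\widehat\mu(j)|\ge\varepsilon\}$, for any $\varepsilon>0$. Suppose for instance that the system starts from its invariant law and that the first $p$ Fourier coefficients of each minimiser of the free energy are non-zero. For small $\varepsilon$ we then have $\Pi_n\to1$ in probability as $N\to\infty$, since the empirical measure concentrates on these minimisers \cite{MS}.

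\subsection{Failure at a critical parameter}

Fix $K>1$ and consider the following instance of Section \ref{sec:conf}, with $d=1$:
$$b(\vt;x,\mu)=-\vt_1\sin x-\vt_2\sin2x-K\int\sin(x-y)\mu(dy).$$

\begin{prop}
Let $\vt=0$, $\tau=1$ and $N=T=n$. Let the record be continuous and let $X_0$ have the invariant law $\pi$. Then the mixed normality asserted in Theorem \ref{thm:lamn} fails.
\end{prop}

\begin{proof}
Mixed normality would give $\E[\Delta_{n,2}J_{n,11}]\to0$, because $\Delta_n$ is bounded in $L^2$ and $J_n$ is bounded. Put $z(\bx)=N^{-1}\sum_ke^{2\mathrm ix_k}$, $\phi=\mathrm{Re}\,z$ and $M_t=\int_0^t\nabla\phi(X_s)\cdot dB_s$. Then $\Delta_{n,2}=M_T/2$ and $\I(\mu_\bx)_{11}=(1-\phi(\bx))/2$. The semigroup $P_t$ of $X$ is symmetric in $L^2(\pi)$, so for $t\le T$
$$\E[M_T\phi(X_t)]=\int_0^t\!\!\int\nabla\phi\cdot\nabla P_s\phi\,d\pi\,ds=2\int\phi\,(\phi-P_t\phi)\,d\pi.$$

Let $\overline B=N^{-1}\sum_kB^k$. By translation invariance, the process $(X^k-\overline B)_k$ solves a closed equation driven by $(B^k-\overline B)_k$, and is thus independent of $\overline B$. Since $\E[e^{2\mathrm i\overline B_t}]=e^{-2t/N}$, we get $|\E[z(X_t)\overline{z(X_0)}]|\le e^{-2t/N}\int|z|^2d\pi$. By rotation invariance this gives $\int\phi P_t\phi\,d\pi\le e^{-2t/N}\int\phi^2d\pi$. With \eqref{eq:Jcont},
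$$\E[\Delta_{n,2}J_{n,11}]\le-\frac12\int\phi^2d\pi\int_0^1(1-e^{-2s})\,ds+o(1).$$
For $K>1$, the empirical measure under $\pi$ concentrates on the rotations of a density proportional to $e^{a\cos x}$ with $a>0$ \cite{MS,BGP}. Its second Fourier coefficient is positive. Hence $\int\phi^2d\pi$ has a positive limit.
\end{proof}

The mechanism is the diffusion of the synchronisation phase on the time scale $N$, studied by Bertini, Giacomin and Poquet \cite{BGP}.

\section{Proof of the main results}\label{sec:proofs}

\subsection{Preliminaries: local equilibrium}\label{sec:loc}

Fix a parameter and a starting configuration $\bx$. Let $\rho_r$ be the density of $X_r$ and let $\mu_r=S_r\mu_\bx$. As a function of the current configuration, set $s_i=\nabla_i\log\rho_r-\nabla\log\mu_r(x_i)$, and put
$$\mathsf e(r)^2=N^{-1}\sum_{i=1}^N\int|s_i|^2\rho_r+\E_{\vt,\bx}\big[\cW_1(\mu_r^{(N)},\mu_r)^2\big].$$

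\begin{lem}\label{lem:loc}
\begin{itemize}
\item[(i)] We have $\mathsf e(r)\le C$ for $r\ge1$. For all $\ell,L\ge1$,
$$\limsup_{N\to\infty}\sup_{\vt,\bx}\int_\ell^{\ell+L}\mathsf e(r)^2dr\le Ce^{-c\ell}.$$
\item[(ii)] Let $r\ge1$ and let $z$ be a smooth vector field on $\T^d$ with $\dv(\mu_rz)=0$. For every smooth $f$ on $(\T^d)^N$,
$$\Big|\sum_{i=1}^N\int z(x_i)\cdot\nabla_if\,\rho_r\Big|\le C\|z\|_\infty\sqrt N\,\mathsf e(r)^{1/(d+1)}\|\nabla f\|_{L^2(\rho_r)}.$$
\end{itemize}
\end{lem}

The proof is in Appendix \ref{app:loc}.

\subsection{Time averages are asymptotically ancillary}

Let $\psi=\psi_n$ be smooth on $[0,T]\times(\T^d)^N$, with $|\psi|+|\nabla\psi|$ bounded uniformly in $n$. Constants may now depend on this bound. Put
$$A_t=\exp\Big(\frac1T\int_0^t\psi(s,X_s)\,ds\Big).$$
The Cauchy-Schwarz inequality bounds the derivative of $\vt'\mapsto\E_{\vt'}[A_T]$ by $C\sqrt{NT}$. The next result improves on this, and is the core of the paper.

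\begin{prop}\label{prop:key}
Assume (A), (B) or (C). In cases (B) and (C), let $\psi$ be independent of time. Then, for every $j$ and every sequence $\vt_n\to\vt$,
$$\Sigma_n:=\partial_j\E_{\vt'}[A_T]\big|_{\vt'=\vt_n}=o(\sqrt{NT}).$$
\end{prop}

\begin{proof}
Unless indicated otherwise, all objects are taken at the parameter $\vt_n$. It is enough to prove the claim along some subsequence of any given subsequence. We may thus assume that $N$ is constant or that $N\to\infty$.

\medskip\noindent{\it Step 1. (Representation of $\Sigma_n$.)}
Let $f_t(\bx)=\E[A_T/A_t\,|\,X_t=\bx]$. This function is smooth and bounded by $C$, and
\begin{equation}\label{eq:fk}
\partial_tf+\cA f+T^{-1}\psi f=0.
\end{equation}
The bounded martingale $A_tf_t(X_t)$ has differential $A_t\nabla f_t(X_t)\cdot dB_t$, and $c\le A_t\le C$. Therefore
\begin{equation}\label{eq:energy}
\E\int_0^T|\nabla f_t(X_t)|^2dt\le C.
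\end{equation}
Differentiating Girsanov's formula gives
\begin{equation}\label{eq:Sigma}
\Sigma_n=\E\Big[A_T\int_0^T\partial_j\bb(X_t)\cdot dB_t\Big]=\E\int_0^TA_t\,(\partial_j\bb\cdot\nabla f_t)(X_t)\,dt.
\end{equation}
If $\psi$ is independent of time, then $f_t(\bx)=\E_\bx[A_{T-t}]$. So $|\partial_tf|\le C/T$, and \eqref{eq:fk} yields
\begin{equation}\label{eq:slow}
|\cA f|\le C/T.
\end{equation}

\medskip\noindent{\it Step 2. (Two direct cases.)}
If $N$ is constant, $X$ satisfies Doeblin's condition uniformly in the parameter. Hence $\mathrm{Var}(A_T)=O(1/T)$, and the first expression in \eqref{eq:Sigma} is $O(1)$.

In case (C) we have $\bb=-\nabla H$, with $H=\sum_iV(x_i)+\frac1{2N}\sum_{i,k}W(x_i,x_k)$ and $|H|+|\partial_jH|\le CN$. The generator is symmetric for $\pi\propto e^{-2H}$. The entropy of $\mathcal L(X_1)$ relative to $\pi$ is at most $CN$: compare with Brownian motion by Girsanov's theorem, and bound the heat kernel by $C^N$. This entropy is non-increasing in time.

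Let $h_t$ be the density with respect to $\pi$ of the measure $\E[A_t;X_t\in\cdot\,]$. Since $c\le A_t\le C$, we have $\int h_t|\log h_t|\,d\pi\le CN$ for $t\ge1$. From $\partial_th=\cA h+T^{-1}\psi h$ we get
$$\frac d{dt}\int h\log h\,d\pi=-\frac12\int\frac{|\nabla h|^2}h\,d\pi+\frac1T\int\psi h(1+\log h)\,d\pi,$$
whence $\int_1^T\!\int|\nabla h|^2h^{-1}d\pi\,dt\le CN$. An integration by parts gives
$$\int\partial_j\bb\cdot\nabla f\;h\,d\pi=\int\partial_jH\,\big(2h\,\cA f+\nabla h\cdot\nabla f\big)\,d\pi.$$
Integrate over $[1,T]$ and use \eqref{eq:slow} and \eqref{eq:energy}. The interval $[0,1]$ contributes at most $C\sqrt N$ to \eqref{eq:Sigma}. We obtain $|\Sigma_n|\le CN^{3/2}=o(\sqrt{NT})$.

\medskip\noindent{\it Step 3. (Choice of windows.)}
From now on $N\to\infty$, and (A) or (B) holds. Along a subsequence, the measures $m_n=T^{-1}\int_0^T\mathcal L(\mu_t^{(N)})\,dt$ converge to a probability $m$ on $\cP$. If $\Phi$ is Lipschitz on $\cP$ and $s>0$, the Markov property and Lemma \ref{lem:flow}(iii) give $\int(\Phi\circ S_s^{\vt_n}-\Phi)\,dm_n\to0$. So $m$ is invariant for $S^\vt$.

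Fix $\varepsilon>0$. The infimum in Definition \ref{def:nc} may be taken over a countable dense set of pairs $(\eta,\kappa)$ with $\eta$ smooth. Hence there are an integer $L$ and a finite set $\mathcal S$ of such pairs, all with $\kappa=0$ in case (A), such that the relatively open set
$$O=\Big\{(\vt',\mu)\in\Theta\times\cK:\ \min_{(\eta,\kappa)\in\mathcal S}\mathsf D_{L,j}(\vt',\mu;\eta,\kappa)<\varepsilon L\Big\}$$
has $(\delta_\vt\otimes m)(O)>1-\varepsilon^2$.

Next fix $\ell\ge1$. Below, $C_1$ denotes constants that may depend on $L$ and $\mathcal S$ but {\it not on $\ell$}, while $C$ and $c$ depend on none of $\varepsilon,L,\mathcal S,\ell$. Call $\bx$ {\it good} if $(\vt_n,S_\ell^{\vt_n}\mu_\bx)\in O$. Lemma \ref{lem:flow}(i), the invariance of $m$ and the portmanteau theorem show that, for large $n$,
\begin{equation}\label{eq:bad}
\int_0^T\PP(X_t\text{ is not good})\,dt\le\varepsilon^2T.
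\end{equation}

Let $T'=T-\ell-L$. For $t\le T'$, and with $\rho_r$ the density of the system started at $\bx$, define
$$\mathsf B(t,\bx)=\int_\ell^{\ell+L}\!\!\int\partial_j\bb\cdot\nabla f_{t+r}\,\rho_r\,dr,\qquad\alpha_r(t,\bx)=\|\nabla f_{t+r}\|_{L^2(\rho_r)},$$
and $\overline\alpha^{\,2}=\int_\ell^{\ell+L}\alpha_r^2\,dr$. By the Markov property and \eqref{eq:energy},
\begin{equation}\label{eq:alpha}
\int_0^{T'}\E[\alpha_r(t,X_t)^2]\,dt\le C,\qquad\int_0^{T'}\E[\overline\alpha(t,X_t)^2]\,dt\le CL.
\end{equation}
We now average \eqref{eq:Sigma} over the windows $[t+\ell,t+\ell+L]$. By \eqref{eq:energy}, the two ends of $[0,T]$ contribute at most $C\sqrt{N(\ell+L)}$. Moreover $|A_{t+r}-A_t|\le Cr/T$. Thus
\begin{equation}\label{eq:avg}
\Sigma_n=\frac1L\int_0^{T'}\E\big[A_t\,\mathsf B(t,X_t)\big]dt+o(\sqrt{NT}).
\end{equation}
For every $\bx$ we have the crude bound
\begin{equation}\label{eq:crude}
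|\mathsf B|\le C\sqrt{NL}\;\overline\alpha.
\end{equation}

\medskip\noindent{\it Step 4. (A good window.)}
We claim that, for large $n$, uniformly in $t\le T'$ and in good $\bx$,
\begin{equation}\label{eq:good}
|\mathsf B|\le C\varepsilon L\sqrt N(\alpha_\ell+\alpha_{\ell+L})+C_1\sqrt N(e^{-c\ell}+T^{-1})\,\overline\alpha+C_1\sqrt N/T.
\end{equation}

We use the notation of Section \ref{sec:loc}. Choose $(\eta,\kappa)\in\mathcal S$ with $\mathsf D_{L,j}(\vt_n,\mu_\ell;\eta,\kappa)<\varepsilon L$. For $r\in[\ell,\ell+L]$, set
$$\eta_r=(\partial_jS_{r-\ell})(\mu_\ell)+U_{r-\ell}(\mu_\ell)\eta-\kappa\frac{r-\ell}L\cV(\mu_r).$$
Then $\|\eta_\ell\|+\|\eta_{\ell+L}\|<\varepsilon L$. Write $b=b(\vt_n;\cdot,\mu_r)$ and $v=b-\frac12\nabla\log\mu_r$, so that $\cV(\mu_r)=-\dv(\mu_rv)$. By \eqref{eq:lin},
\begin{equation}\label{eq:eta}
\partial_r\eta_r-D\cV(\mu_r)\eta_r=-\dv\big(\mu_r(\partial_jb-\tfrac\kappa Lv)\big).
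\end{equation}
Let $w_r=-\mu_r^{-1}\nabla\Delta^{-1}\eta_r$, so that $\eta_r=-\dv(\mu_rw_r)$ and $\|w_r\|_{L^2(\mu_r)}\le C\|\eta_r\|$. Since $\mu_\ell\in\cK$ and $\mathcal S$ is finite, parabolic regularity bounds $\partial_rw_r$ and the $C^2$ norm of $w_r$ by $C_1$.

Lift $w_r$ to the field $\bw_r=(w_r(x_i))_{i\le N}$ and consider
$$G(r)=\int\bw_r\cdot\nabla f_{t+r}\,\rho_r,\qquad G'(r)=\int(\partial_r+\cA)(\bw_r\cdot\nabla f_{t+r})\,\rho_r.$$
With $a,a'$ ranging over the $Nd$ coordinates, the product rule reads
\begin{equation}\label{eq:prod}
(\partial_r+\cA)(\bw\cdot\nabla f)=(\partial_r\bw+\cA\bw-D\bb\,\bw)\cdot\nabla f+\sum_{a,a'}\partial_a\bw_{a'}\,\partial^2_{aa'}f+\bw\cdot\nabla(\partial_r+\cA)f.
\end{equation}
Integrating by parts in the coordinate $a$, the integral of the double sum against $\rho_r$ equals $-\int(\Delta\bw+D\bw\,\nabla\log\rho_r)\cdot\nabla f\,\rho_r$. With \eqref{eq:fk}, we obtain
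\begin{equation}\label{eq:G}
G'(r)=\int\mathbf R\cdot\nabla f\,\rho_r-\frac1T\int\bw\cdot\nabla(\psi f)\,\rho_r,
\end{equation}
where
$$\mathbf R^i=(\partial_rw-\tfrac12\Delta w)(x_i)+Dw(x_i)\big(\bb^i-\nabla_i\log\rho_r\big)-(D\bb\,\bw)^i.$$
Only first derivatives of $f$ remain.

We compare $\mathbf R$ with its one-particle analogue. Let $\mathsf k(x,y,\mu)$ be the derivative of $F$ in its last argument, applied to $g(x,y)$. The derivative of $b$ in $\mu$ along $\eta$ is then $b'[\eta]=\int\mathsf k(\cdot,y,\mu)\eta(y)dy$. Denoting by $\nu$ the empirical measure of the current configuration, we have
\begin{align*}
(D\bb\,\bw)^i&=D_xb(x_i,\nu)w(x_i)+\int D_y\mathsf k(x_i,y,\nu)w(y)\,\nu(dy),\\
b'[\eta_r](x)&=\int D_y\mathsf k(x,y,\mu_r)w(y)\,\mu_r(dy).
\end{align*}
Consequently the field
$$R=\partial_rw-\tfrac12\Delta w+Dw\,(b-\nabla\log\mu_r)-D_xb\,w-b'[\eta_r]$$
satisfies $|\mathbf R^i-R(x_i)|\le C_1(|s_i|+\cW_1(\nu,\mu_r))$.

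Now let $\varphi$ be smooth on $\T^d$, so that $\langle\varphi,\eta_r\rangle=\int w_r\cdot\nabla\varphi\,\mu_r$. Apply \eqref{eq:prod} and the same integration by parts to the one-particle generator $\frac12\Delta+b\cdot\nabla$ and the density $\mu_r$. This gives
$$\frac d{dr}\langle\varphi,\eta_r\rangle=\int(R+b'[\eta_r])\cdot\nabla\varphi\,\mu_r+\big\langle\tfrac12\Delta\varphi+b\cdot\nabla\varphi,\eta_r\big\rangle,$$
that is, $\partial_r\eta_r-D\cV(\mu_r)\eta_r=-\dv(\mu_rR)$. By \eqref{eq:eta}, the field
$$z=R-\partial_jb+\tfrac\kappa Lv$$
satisfies $\dv(\mu_rz)=0$. Also $\|z\|_\infty\le C_1$.

Put $\mathbf v=\bb-\frac12\nabla\log\rho_r$. We have shown that
$$\partial_j\bb^i=\mathbf R^i+\tfrac\kappa L\mathbf v^i-z(x_i)+\mathbf E^i,\qquad\|\mathbf E\|_{L^2(\rho_r)}\le C_1\sqrt N\,\mathsf e(r).$$
Pair this identity with $\nabla f_{t+r}\,\rho_r$ and integrate over $r\in[\ell,\ell+L]$. The terms are bounded as follows.
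\begin{itemize}
\item By \eqref{eq:G}, the term $\mathbf R$ gives $G(\ell+L)-G(\ell)$, up to an error $C_1\sqrt N(1+\overline\alpha)/T$. By Lemma \ref{lem:flow}(iii), $N^{-1}\int|\bw_r|^2\rho_r=\|w_r\|^2_{L^2(\mu_r)}+o(1)$ uniformly. So $|G(r)|\le C\varepsilon L\sqrt N\alpha_r$ at both endpoints, for large $n$.
\item The term $\mathbf v$ is absent in case (A). In case (B), $\int\mathbf v\cdot\nabla f\,\rho_r=\int\cA f\,\rho_r$, so it contributes at most $C_1/T$ by \eqref{eq:slow}.
\item By Lemma \ref{lem:loc} and H\"older's inequality, the terms $z$ and $\mathbf E$ contribute at most
$$C_1\sqrt N\Big(\int_\ell^{\ell+L}\mathsf e(r)^{2/(d+1)}dr\Big)^{1/2}\overline\alpha\le C_1\sqrt Ne^{-c\ell}\,\overline\alpha$$
for large $n$.
\end{itemize}
This proves \eqref{eq:good}.

\medskip\noindent{\it Step 5. (Summation.)}
In \eqref{eq:avg}, use \eqref{eq:good} when $X_t$ is good and \eqref{eq:crude} otherwise. By \eqref{eq:bad}, \eqref{eq:alpha} and the Cauchy-Schwarz inequality, the second case contributes at most
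$$CL^{-1}\sqrt{NL}\,(\varepsilon^2T)^{1/2}L^{1/2}=C\varepsilon\sqrt{NT}.$$
By \eqref{eq:alpha}, the first contributes at most $(C\varepsilon+C_1e^{-c\ell})\sqrt{NT}+C_1\sqrt N$. Therefore
$$\limsup_{n\to\infty}(NT)^{-1/2}|\Sigma_n|\le C\varepsilon+C_1e^{-c\ell}.$$
Let $\ell\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lamn}}

\noindent{\it Step 1. (Quadratic expansion.)}
Let $u$ stay in a bounded set. Then $|\bb_{\vt_u}-\bb_\vt|\le Cn^{-1/2}$, and $\bb_{\vt_u}-\bb_\vt$ differs from $(NT)^{-1/2}\sum_ju_j\partial_j\bb_\vt$ by at most $C/n$. The linear equation satisfied by a stochastic exponential, the Burkholder-Davis-Gundy inequality and Jensen's inequality give
$$y_k:=\E_\vt[\Lambda_k\,|\,\mathcal G_k]-1=n^{-1/2}u^\top\zeta_k+r_k,\qquad\|r_k\|_{L^4}\le C/n,$$
with $\E_\vt[r_k\,|\,\mathcal F_{(k-1)\tau}]=0$. Thus $\sum_ky_k=u^\top\Delta_n+O_{L^2}(n^{-1/2})$ and $\sum_k\E_\vt|y_k|^3\le Cn^{-1/2}$. The matrices $\zeta_k\zeta_k^\top-\I_n(X_{(k-1)\tau})$ are martingale differences bounded in $L^2$, so $\sum_ky_k^2=u^\top J_nu+o_{\PP_\vt}(1)$. Expanding $\log(1+y_k)$ in \eqref{eq:Z} proves \eqref{eq:laq}.

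Tightness of $(\Delta_n,J_n)$ is clear. We also record that
\begin{equation}\label{eq:L2}
\E_\vt[\mathcal Z_n(u)^2]\le\E_\vt\Big[\prod_{k=1}^n\Lambda_k^2\Big]\le e^{C|u|^2}.
\end{equation}
In particular $\PP_{\vt_u}$ is contiguous to $\PP_\vt$ on $\mathcal F_T$.

\medskip\noindent{\it Step 2. (The information as a smooth time average.)}
Fix a symmetric matrix $M$. We construct $\psi$ as in Proposition \ref{prop:key} such that
\begin{equation}\label{eq:Jpsi}
\tr(MJ_n)=\frac1T\int_0^T\psi(t,X_t)\,dt+o_{\PP_\vt}(1).
\end{equation}
For the continuous record, take $\psi(\bx)=\tr(M\I(\mu_\bx))$ and use \eqref{eq:Jcont}.

For a general scheme we only know that $\phi=\tr(M\I_n)$ is bounded and measurable. Let $P_s$ be the semigroup of $X$ at $\vt$, and let $\chi$ be smooth, supported in $(0,1/2)$ and of integral one. Set
$$\psi(t,\cdot)=\chi(t/\tau-k)\,P_{(k+1)\tau-t}\,\phi,\qquad k\tau\le t\le(k+1)\tau.$$
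As $\bb_\vt$ is $C$-Lipschitz, the Bismut-Elworthy-Li formula gives $|\nabla P_s\phi|\le C\|\phi\|_\infty$ for $s\in[\tau/2,\tau]$, with $C$ independent of the dimension. So $\psi$ is admissible. The variables $\tau^{-1}\int_{k\tau}^{(k+1)\tau}\psi(t,X_t)dt-\phi(X_{(k+1)\tau})$ are bounded martingale differences, and \eqref{eq:Jpsi} follows.

\medskip\noindent{\it Step 3. (Identification of the limit.)}
Fix $u$. The mean value theorem and Proposition \ref{prop:key} give $\E_{\vt_u}[A_T]-\E_\vt[A_T]\to0$. By \eqref{eq:Jpsi} and contiguity we may replace $A_T$ by $e^{\tr(MJ_n)}$. Since $J_n$ is a function of the data,
$$\E_\vt\big[(\mathcal Z_n(u)-1)\,e^{\tr(MJ_n)}\big]\to0.$$
Let $(\Delta,J)$ be a limit in law of $(\Delta_n,J_n)$. By \eqref{eq:laq} and \eqref{eq:L2},
$$\E\big[e^{u^\top\Delta-\frac12u^\top Ju}\,e^{\tr(MJ)}\big]=\E\big[e^{\tr(MJ)}\big]\qquad\text{for all }u\text{ and }M.$$
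As $J$ is bounded, uniqueness of Laplace transforms gives $\E[e^{u^\top\Delta}\,|\,J]=e^{\frac12u^\top Ju}$ for every $u$. Hence $\Delta$ is $\mathcal N(0,J)$ given $J$. The last assertion of the theorem follows from Proposition \ref{prop:generic}(i). \qed

\subsection{Proof of Theorem \ref{thm:mle}}

We follow the likelihood field method of Ibragimov and Hasminski \cite{IH}, allowing for a random information. Let $\mathcal U_n=\sqrt{NT}(\Theta-\vt)$ and $\widehat u=\sqrt{NT}(\mle-\vt)$.

\medskip\noindent{\it Step 1. (Tails.)}
Let $\Omega=\{\Pi_n\ge\varepsilon\}$ and $a=c_0\varepsilon$. Constants may depend on $\varepsilon$ in this step. Successive conditioning in \eqref{eq:Z}, with \eqref{eq:hell}, gives $\E_\vt[\mathcal Z_n(u)^{1/2}e^{c_0\Pi_n|u|^2}]\le1$. Hence
$$\E_\vt[\mathbf 1_\Omega\mathcal Z_n(u)^{1/2}]\le e^{-a|u|^2}.$$
Under $\PP_{\vt_u}$, the vector $\nabla\log\mathcal Z_n(u)$ is the conditional expectation of the normalised score of the full path. So $\E_\vt[\mathcal Z_n|\nabla\log\mathcal Z_n|^r]\le C_r$ for all $r$. Fix $q>p$. By H\"older's inequality,
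$$\E_\vt\big[\mathbf 1_\Omega\mathcal Z_n^{1/2}|\nabla\log\mathcal Z_n|^q\big]\le\E_\vt\big[\mathbf 1_\Omega\mathcal Z_n^{1/2}\big]^{1/2}\,\E_\vt\big[\mathcal Z_n|\nabla\log\mathcal Z_n|^{4q}\big]^{1/4}\le Ce^{-a|u|^2/2}.$$
It follows that $\mathsf Z(u)=(\mathcal Z_n(u)^{1/2}e^{a|u|^2/4})^{1/q}$ satisfies $\E_\vt[\mathbf 1_\Omega\|\mathsf Z\|^q_{W^{1,q}(\mathcal U_n)}]\le C$. The sets $\mathcal U_n$ satisfy a uniform cone condition, so Sobolev's embedding gives $\E_\vt[\mathbf 1_\Omega\sup\mathsf Z^q]\le C$. Since $\mathcal Z_n(\widehat u)\ge1$,
\begin{equation}\label{eq:tail}
\E_\vt\big[\mathbf 1_\Omega\,e^{a|\widehat u|^2/4}\big]\le C.
\end{equation}
This bound is uniform over the true parameter in $\Theta$.

\medskip\noindent{\it Step 2. (Proof of (i).)}
The same estimates without $\mathbf 1_\Omega$ bound $\mathcal Z_n^{1/(2q)}$ in probability in $W^{1,q}$ of each ball. By Morrey's compact embedding, the expansion \eqref{eq:laq} then holds uniformly on balls. On $\Omega$ we have $J_n\ge8a\,\mathrm{Id}$ by \eqref{eq:hell}, and $\widehat u$ is tight by \eqref{eq:tail}. Moreover $\limsup_n\PP_\vt(\Omega^c)\to0$ as $\varepsilon\to0$. Maximising the expansion, we get
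\begin{equation}\label{eq:uhat}
\widehat u=J_n^{-1}\Delta_n+o_{\PP_\vt}(1),\qquad2\log\mathcal Z_n(\widehat u)=\Delta_n^\top J_n^{-1}\Delta_n+o_{\PP_\vt}(1).
\end{equation}
Theorem \ref{thm:lamn} now gives (i).

\medskip\noindent{\it Step 3. (Proof of (ii).)}
Here $8c_0\,\mathrm{Id}\le J_n\le C\,\mathrm{Id}$. Let $u_n\to u$. By Le Cam's third lemma, the limit laws of $(\Delta_n,J_n)$ under $\PP_{\vt_{u_n}}$ have the form $(Ju+J^{1/2}\xi,J)$. By \eqref{eq:uhat} and contiguity, $J_n^{1/2}(\widehat u-u_n)\to\xi$ in law under $\PP_{\vt_{u_n}}$. The loss $w$ is almost everywhere continuous, and \eqref{eq:tail} at the parameter $\vt_{u_n}$ gives uniform integrability. Thus $\mathcal R_{n,R}(\mle)\to\E[w(\xi)]$.

For the lower bound we may assume, by truncation, that $w$ is bounded. Let $\gamma=\mathcal N(0,\sigma^2\mathrm{Id})$, extend $\mathcal Z_n$ by zero outside $\mathcal U_n$, and put
$$\overline{\mathcal Z}_n(u)=\mathbf 1_{|\Delta_n|\le K}\exp\big(u^\top\Delta_n-\tfrac12u^\top J_nu\big).$$
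By \eqref{eq:laq}, \eqref{eq:L2} and dominated convergence, $\int\E_\vt|\mathbf 1_{|\Delta_n|\le K}\mathcal Z_n-\overline{\mathcal Z}_n|\,d\gamma\to0$. With $\widetilde u=\sqrt{NT}(\widehat\vt_n-\vt)$, this gives
$$\mathcal R_{n,R}(\widehat\vt_n)\ge\E_\vt\int w\big(J_n^{1/2}(\widetilde u-u)\big)\overline{\mathcal Z}_n(u)\,\gamma(du)-\|w\|_\infty\gamma(|u|>R)-o(1).$$
Under the normalised measure $\overline{\mathcal Z}_n\gamma$, the vector $J_n^{1/2}u$ is Gaussian with covariance $J_n(J_n+\sigma^{-2})^{-1}\ge\lambda_\sigma^2\,\mathrm{Id}$, where $\lambda_\sigma\to1$ as $\sigma\to\infty$. By Anderson's lemma, the first term on the right is at least $\E[w(\lambda_\sigma\xi)]\int\E_\vt[\overline{\mathcal Z}_n]\,d\gamma$. By contiguity, the last integral tends to one as $n\to\infty$ and then $K\to\infty$. It remains to let $R\to\infty$ and then $\sigma\to\infty$. \qed

\section{Remaining proofs}\label{sec:rem}

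\subsection{Proof of Proposition \ref{prop:generic}}\label{sec:generic}

\subsubsection*{The exceptional set}

Consider $\Psi(\vt,P,\mu)=S_P^\vt\mu-\mu\in\mathbb H$, for $P>0$ and $\mu\in L^2$ of integral one. It is smooth near every point at which $\mu\in\cP$. As $U_P(\mu)$ is compact, the differential $D\Psi:\R^{p+1}\times\mathbb H\to\mathbb H$ is Fredholm of index $p+1$. Let $\mathcal E_k$ be the set of zeros of $\Psi$ with $\mu\in\cP$ at which the range of $D\Psi$ has codimension $k$.

Take $y_0\in\mathcal E_k$ and let $\mathsf Q$ be the orthogonal projection onto the range of $D\Psi(y_0)$. Near $y_0$, $\mathsf Q\Psi$ is a submersion onto that range. Its zero set is thus locally a smooth manifold $\mathfrak M$ of dimension $p+1+k$. For $y\in\mathcal E_k$ close to $y_0$ we have $y\in\mathfrak M$ and $\ker D\Psi(y)\subset T_y\mathfrak M$. Both spaces have dimension $p+1+k$, so they coincide.

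By Sard's theorem, the critical values of the projection $\mathfrak M\to\R^p$, $(\vt,P,\mu)\mapsto\vt$, form a null set. By separability, countably many such neighbourhoods cover each $\mathcal E_k$. Let $\Theta_{\mathrm c}$ be the intersection of $\Theta$ with the union of all these null sets.

\subsubsection*{Periodic points}

Let $\vt\notin\Theta_{\mathrm c}$ and $S^\vt_P\mu=\mu$. By construction, $\ker D\Psi(\vt,P,\mu)$ projects onto $\R^p$. So for each $j$ there are $\eta\in\mathbb H$ and $\kappa\in\R$ with
$$\partial_jS_P\mu+U_P(\mu)\eta=\eta+\kappa\,\cV_\vt(\mu).$$
By uniqueness, the solution of \eqref{eq:lin} satisfies $\eta_{t+P}=\eta_t+\kappa\cV_\vt(S_t\mu)$. Hence $\eta_t-(\kappa t/P)\cV_\vt(S_t\mu)$ is periodic, and $\mathsf D_{L,j}(\vt,\mu;\eta,\kappa L/P)$ is bounded in $L$. At an equilibrium $\cV_\vt(\mu)=0$, so no time change is needed.

\subsubsection*{Hyperbolic measures}

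By the chain rule, $\partial_jS_L\mu_0=\sum_{k=1}^LU_{k,L}\beta_k$, where the $\beta_k=(\partial_jS_1)(\mu_{k-1})$ are bounded in $\mathbb H$. Take $\eta=-\sum_{k=1}^LU_{0,k}^{-1}\mathsf P^u_k\beta_k$. Since $U_{k,L}\cV_\vt(\mu_k)=\cV_\vt(\mu_L)$, there is $\kappa$ such that
$$\partial_jS_L\mu_0+U_{0,L}\eta-\kappa\,\cV_\vt(\mu_L)=\sum_{k=1}^LU_{k,L}\mathsf P^s_k\beta_k.$$
So $\inf_{\eta,\kappa}\mathsf D_{L,j}\le C(K_0+K_L)$, with $C$ depending on $\lambda$. This is bounded in probability.

\subsubsection*{Gradient models}

The free energy
$$\mathfrak F(\mu)=\tfrac12\int\mu\log\mu+\int V_\vt\,d\mu+\tfrac12\iint W_\vt\,d\mu\,d\mu$$
is continuous on $\cK$. Along the flow, $\frac d{dt}\mathfrak F(\mu_t)=-\int|b-\frac12\nabla\log\mu_t|^2d\mu_t$. If $m$ is invariant, then $\int(\mathfrak F\circ S_1-\mathfrak F)\,dm=0$. The dissipation thus vanishes $m$-almost everywhere, and $m$ is carried by equilibria. \qed

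\subsection{Proof of Proposition \ref{prop:hell}}\label{sec:hell}

By \eqref{eq:Db} and Gr\"onwall's lemma, the path of $X$ on $[0,\tau]$ is a $C$-Lipschitz function of $B$ for the uniform norm. If $G$ is a $CN^{-1/2}$-Lipschitz functional of this path, Gaussian concentration gives
\begin{equation}\label{eq:conc}
\E_{\vt,\bx}[e^{\lambda G}]\le\exp\big(\lambda\E_{\vt,\bx}[G]+C\lambda^2/N\big),\qquad\lambda\in\R.
\end{equation}
Let $\mathfrak C$ be the compact set of $(\mu,\vt,\vt',e)$ such that $\mu\in\cM$, $\vt,\vt'\in\Theta$, $|e|=1$ and $\vt'-\vt=\delta e$ with $\delta\ge0$. For a function $\Xi$ of the parameter, write $[\Xi]=\int_0^1\partial_e\Xi(\vt+s\delta e)\,ds$. Let $\mathfrak a$ denote the integral in \eqref{eq:hell}.

\subsubsection*{Case (a)}

Let $\varphi$ be smooth. Differentiate \eqref{eq:sys} twice in $\vt$ and use \eqref{eq:Db}. This bounds the first two derivatives of $\vt\mapsto\E_{\vt,\bx}\langle\varphi,\mu_t^{(N)}\rangle$, uniformly in $N$, $\bx$ and $t\le\tau$. By Lemma \ref{lem:flow}, the functions $\vt\mapsto\langle\varphi,S_t^\vt\mu\rangle$ inherit a uniform $C^{1,1}$ bound. By interpolation, their gradients are continuous in $(\vt,t,\mu)$, and $\E_{\vt,\bx}\langle\varphi,\mu^{(N)}_t\rangle-\langle\varphi,S^\vt_t\mu_\bx\rangle\to0$ in $C^1(\Theta)$, uniformly in $\bx$ and $t\le\tau$.

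By assumption and compactness, there are finitely many pairs $(t,\varphi)$ with $t\in\mathcal T$ such that
\begin{equation}\label{eq:sep}
\max_{(t,\varphi)}\big|[\langle\varphi,S_t\mu\rangle]\big|\ge2c\qquad\text{on }\mathfrak C.
\end{equation}
So, for $N\ge N_0$, one of the observed statistics $G=\pm\langle\varphi,\mu^{(N)}_t\rangle$ has $\E_{\vt',\bx}[G]-\E_{\vt,\bx}[G]\ge c\delta$. For $\lambda>0$, the Cauchy-Schwarz inequality and \eqref{eq:conc} give
$$\mathfrak a^2\le\E_{\vt,\bx}[e^{\lambda G}]\,\E_{\vt',\bx}[e^{-\lambda G}]\le\exp(-c\lambda\delta+C\lambda^2/N).$$
Optimising in $\lambda$ proves the first bound in \eqref{eq:hell}.

\subsubsection*{Case (b)}

Let $G=\int_0^\tau\!\int|[b](x,\mu_t^{(N)})|^2\mu_t^{(N)}(dx)\,dt$. The same functional along $S_t^\vt\mu$ is continuous and positive on $\mathfrak C$. Hence $\E_{\vt,\bx}[G]\ge c$ for $N\ge N_0$. The Girsanov martingale has bracket $N\delta^2G$. As in \cite{DMH}, H\"older's inequality gives
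$$\mathfrak a^3\le\E_{\vt,\bx}\big[\exp(-\tfrac3{16}N\delta^2G)\big].$$
Replace $3/16$ by a small enough constant and apply \eqref{eq:conc}. Since $\delta$ is bounded, the first bound in \eqref{eq:hell} follows.

\subsubsection*{The other assertions}

For fixed $N$ and $\delta\to0$, the expansion used for \eqref{eq:laq} gives $\mathfrak a=1-\frac18N\tau\delta^2e^\top\I_n(\bx)e+o(\delta^2)$. This proves the second bound in \eqref{eq:hell}.

Finally, consider a gradient model, and suppose that $[S_t\mu]=0$ for all $t\le\tau$ at some point of $\mathfrak C$. The limit equation then gives $\dv(\mu_t[b](\cdot,\mu_t))=0$ with $\mu_t=S_t^\vt\mu$. Since $[b]$ is a gradient and $\mu_t>0$, this forces $[b](\cdot,\mu_t)=0$, which the condition in (b) excludes. So \eqref{eq:sep} holds for finitely many times in $(0,\tau]$. By uniform continuity it persists, with a smaller constant, when these times are moved to the nearest points of a fine enough grid. \qed

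\section{Appendix}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:flow}}\label{app:flow}

Well-posedness and continuity in $\cP$ follow from the Lipschitz property of $b$; see Sznitman \cite{Szn}. The spatial derivatives of the drift $b(\vt;\cdot,S_t\mu)$ are bounded at every order, uniformly in $\vt,t,\mu$. By the standard parabolic estimates, its transition densities over time lags in a compact subset of $(0,\infty)$ are bounded below, and bounded in every $C^k$. With the Arzel\`a-Ascoli theorem, this proves (i).

The lower bound is a Doeblin condition. The total variation distance between $p_{t-1}(x,\cdot)$ and $S_{t-1}\mu$ is therefore at most $Ce^{-ct}$. Applying the transition density from $t-1$ to $t$ turns this into a bound in $C^1$, and (ii) follows.

For (iii), let $\overline X^i$ solve $d\overline X^i_t=b(\vt;\overline X^i_t,S_t\mu_\bx)dt+dB^i_t$ with $\overline X^i_0=x_i$. These processes are independent, and their empirical measure $\overline\mu_t$ has mean $S_t\mu_\bx$. Each bounded test function has variance $O(1/N)$. A finite net of the $1$-Lipschitz functions vanishing at the origin then shows that $\E[\cW_1(\overline\mu_t,S_t\mu_\bx)^2]\to0$ uniformly. By Gr\"onwall's lemma, the same holds for $N^{-1}\sum_i\E|X^i_t-\overline X_t^i|^2$ on $[0,L]$. \qed

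\subsection{Proof of Lemma \ref{lem:loc}}\label{app:loc}

\subsubsection*{Moments}

Let $r\ge1$ and let $\mathbf a$ be a coordinate unit vector belonging to particle $i$. Shift the path by $\epsilon(s-r+1)\mathbf a$ for $s\in[r-1,r]$. Differentiating Girsanov's formula at $\epsilon=0$ gives, for smooth $\phi$,
$$\E[\mathbf a\cdot\nabla\phi(X_r)]=\E[\phi(X_r)M],\qquad M=\int_{r-1}^r\big(\mathbf a-(s-r+1)D\bb(X_s)\mathbf a\big)\cdot dB_s.$$
Hence $\mathbf a\cdot\nabla\log\rho_r(X_r)=-\E[M\,|\,X_r]$. The integrand of $M$ is bounded by \eqref{eq:Db}, so
\begin{equation}\label{eq:mom}
\int|s_i|^q\rho_r\le C_q\qquad\text{for all }q\ge1.
\end{equation}
In particular $\mathsf e(r)\le C$.

\subsubsection*{Proof of (i)}

We use the relative entropy computation of \cite{JW}. Let $\overline\rho_r=\bigotimes_ip_r(x_i,\cdot)$ be the density of the independent processes $\overline X^i$ above, and let $\overline\bb$ be their drift. Put $\mathcal H(r)=\int\rho_r\log(\rho_r/\overline\rho_r)$. By Lemma \ref{lem:flow}(iii), $\int|\bb-\overline\bb|^2\rho_r=o(N)$ uniformly for $r\le\ell+L$. So $\mathcal H(1)=o(N)$ by Girsanov's theorem. For $r\ge1$,
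\begin{align*}
\mathcal H'(r)&=-\frac12\int\Big|\nabla\log\frac{\rho_r}{\overline\rho_r}\Big|^2\rho_r+\int(\bb-\overline\bb)\cdot\nabla\log\frac{\rho_r}{\overline\rho_r}\;\rho_r\\
&\le-\frac14\int\Big|\nabla\log\frac{\rho_r}{\overline\rho_r}\Big|^2\rho_r+o(N).
\end{align*}
As $\mathcal H\ge0$, we get $\int_1^{\ell+L}\!\int|\nabla\log(\rho_r/\overline\rho_r)|^2\rho_r\,dr=o(N)$. By Lemma \ref{lem:flow}(ii), $\nabla_i\log\overline\rho_r$ is within $Ce^{-cr}$ of $\nabla\log\mu_r(x_i)$. This proves (i).

\subsubsection*{Proof of (ii)}

Expectations are taken under $\rho_r$. Let $h_i$ be the conditional density of $x_i$ given the other coordinates $\bx_{-i}$, divided by $\mu_r(x_i)$. Then $\nabla_i\log h_i=s_i$. Moreover $\int h_i\,\mu_r(dx_i)=1$, so $h_i$ takes the value one for each $\bx_{-i}$.

Let $q=d+1$ and $\omega_i(\bx_{-i})=\sup_{x_i}|h_i^{1/q}-1|$. Morrey's inequality on $\T^d$ and the lower bound on $\mu_r$ give
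$$\omega_i^q\le C\int|\nabla_ih_i^{1/q}|^q\,\mu_r(dx_i)\le C\,\E[|s_i|^q\,|\,\bx_{-i}].$$
By the Cauchy-Schwarz inequality and \eqref{eq:mom}, $\E[\omega_i^q]\le C\,\E[|s_i|^2]^{1/2}$.

Put $\chi_i=\mathbf 1_{\omega_i\le1/2}$. The function $\chi_i\rho_r/h_i$ is the product of $\mu_r(x_i)$ and a function of $\bx_{-i}$. Since $\dv(\mu_rz)=0$, it integrates $z(x_i)\cdot\nabla_if$ to zero. Therefore
$$\int z(x_i)\cdot\nabla_if\,\rho_r=\int(1-\chi_i/h_i)\,z(x_i)\cdot\nabla_if\,\rho_r.$$
We have $|1-\chi_i/h_i|\le C\omega_i$. By Jensen's inequality,
$$\sum_{i=1}^N\E[\omega_i^2]\le C\sum_{i=1}^N\E[|s_i|^2]^{1/q}\le CN\,\mathsf e(r)^{2/q}.$$
Summing over $i$ and applying the Cauchy-Schwarz inequality proves (ii). \qed

\end{document}
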